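\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Domination for coupled boundary conditions]{A short proof of the domination theorem for parabolic systems with coupled boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two parabolic systems that differ only in their coupled boundary conditions, and we characterize when one of the associated semigroups dominates the other. The result is the domination theorem of Cardanobile and Mugnolo, with two corrections to its statement that we show to be necessary. The proof works directly with the resolvent equation. It uses neither projections onto convex cones nor Ouhabaz's criteria for invariance and domination.
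\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the diffusion problem
$$\frac{\partial u}{\partial t}=\nabla\cdot(D\nabla u)\quad\hbox{in }\Omega,\qquad u\in Y\quad\hbox{and}\quad\frac{\partial_D u}{\partial\nu}+\rho u\in Y^\perp\quad\hbox{on }\partial\Omega.$$
Here $u$ has values in a Hilbert lattice $W$, the coefficients $D$ and $\rho$ are operator-valued, and $Y$ is a closed subspace of $W$. Such boundary conditions come from the theory of quantum graphs, cf.~\cite{Kuc04,KKVW09}. Cardanobile and Mugnolo studied them in arbitrary dimension in~\cite{CM09}.

Two pairs $(Y_1,\rho_1)$ and $(Y_2,\rho_2)$ give rise to semigroups $T_1$ and $T_2$, and one asks when $|T_1(t)f|\le T_2(t)|f|$. For scalar equations this question is treated in~\cite{AW03}. For systems it is the content of~\cite[Thm.~6.2]{CM09}. That theorem assumes that $Y_1\subset Y_2$, and that $\rho_1$, $\rho_2$ and the orthogonal projection onto $Y_2$ are positive. It asserts that domination holds if and only if $Y_1$ is an ideal of $Y_2$ and $\rho_1\ge\rho_2$.

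Taken literally this assertion is false, see Example~\ref{counter}, and two corrections are needed. First, positivity of $T_2$ is claimed and used in~\cite{CM09}, but it does not follow from the hypotheses. It has to be listed among the conditions. Second, the argument in~\cite{CM09} arrives at a Kato-type inequality between $\rho_1$ and $\rho_2$ on $Y_1$, and then rewrites it as $\rho_1\ge\rho_2$. The two are not equivalent, and the former is the correct condition. With these corrections we prove the theorem under its original hypotheses, so that $W$ may be infinite dimensional and $D$ is any bounded elliptic coefficient. The same proof also covers spaces $Y_1,Y_2$ that are not nested.

The proof in~\cite{CM09} rests on Ouhabaz's domination criterion, which is still the standard tool for such questions. The proofs of that criterion in~\cite{Ouh96,Ouh05,MVV05,LSW20} have three stages. One characterizes the invariance of closed convex sets, computes the projection onto the cone $\{(u,v):|u|\le v\}$, and translates the outcome into an ideal property and an inequality between forms. In~\cite{CM09} a fourth stage, based on the range of the trace operator, transfers these conditions to the boundary.

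We go through none of these stages. Our main observation is that the defect in Kato's inequality for the \emph{approximating} forms is defined on all of $L^2$, and is nonnegative and additive on functions with a common phase. It is therefore monotone, and this gives the ideal property at once. The boundary conditions are then read off from locally constant test functions, for which $D$ drops out. For the converse we test the resolvent equation with a single function. We never need to compute the gradient of $|u|$ or of $\sgn u$.

Several ingredients are borrowed. Approximating forms are a standard device, see~\cite[\S~I.2]{MR92}. The passage between domination and Kato's inequality~\cite{Kat72} goes back to Simon~\cite{Sim77} and to Hess, Schrader and Uhlenbrock~\cite{HSU77}. The statement of Lemma~\ref{key} is the necessity half of Ouhabaz's criterion, and the idea of applying it to a positive semigroup and itself is also his, cf.~\cite[Chapt.~2]{Ouh05}. Related results for positive symmetric semigroups appear in~\cite{SV96}. Estimate~\eqref{exchange} is of the type found by Barth\'elemy~\cite{Bar96} by means of convex sets, see also~\cite{CC23}. Our test function is the usual truncation from the weak maximum principle, and it also underlies Ouhabaz's projection formula.

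Section~\ref{setting} fixes the notation and recalls approximating forms. In Section~\ref{domination} we prove the theorem and compare it with the original formulation. We also give a short argument for the scalar domination result of~\cite{CM09}. A standard fact on Sobolev spaces is proved in the Appendix.

\section{General setting}\label{setting}

We work in the framework of~\cite{CM09}. Let $\Omega\subset\mathbb R^n$ be a Lipschitz domain with nonempty boundary. Let $W$ be a separable complex Hilbert lattice, which we identify with $L^2(X)$ for a $\sigma$-finite measure space $X$, cf.~\cite[Cor.~2.7.5]{Mey91}. We put
$$H:=L^2(\Omega;W)=L^2(\Omega\times X),\qquad V:=H^1(\Omega;W).$$
As in~\cite{CM09}, we take for granted the trace estimate: for each $\varepsilon>0$,
$$\|u\|^2_{L^2(\partial\Omega;W)}\le\varepsilon\|u\|_V^2+C_\varepsilon\|u\|_H^2,\qquad u\in V.$$
It holds if $\Omega$ is bounded, and more generally if it is uniformly Lipschitz.

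An operator $P$ on an $L^2$-space is \emph{positive} if it preserves nonnegative functions. In this case it commutes with complex conjugation and satisfies $|Pf|\le P|f|$. A semigroup $T$ is \emph{dominated} by $\tilde T$ if $|T(t)f|\le\tilde T(t)|f|$ for all $f$ and all $t\ge0$. In particular, a positive semigroup is dominated by itself.

We write $\sgn f=f/|f|$, with $\sgn0=0$. Two functions $f,g$ are called \emph{aligned} if $f\overline g\ge0$ a.e., or equivalently if $|f+g|=|f|+|g|$. For such functions $\ip fg=\ip{|f|}{|g|}$.

\begin{defi}\label{ideal}
Let $Y_1,Y_2$ be closed subspaces of $W$. We call $Y_1$ an \emph{ideal} of $Y_2$ if for every $\xi\in Y_1$
\begin{itemize}
\item $|\xi|\in Y_2$, and
\item $\eta\sgn\xi\in Y_1$ whenever $\eta\in Y_2$ and $|\eta|\le|\xi|$.
\end{itemize}
\end{defi}

This is the notion used in~\cite[Def.~5.3]{CM09}.

Let $D:\Omega\to\mathcal L(W^n)$ and $\rho_1,\rho_2:\partial\Omega\to\mathcal L(W)$ be bounded and strongly measurable. We assume that $\re\ip{D(x)\zeta}{\zeta}\ge\gamma\|\zeta\|^2$ for some $\gamma>0$, all $\zeta\in W^n$ and a.e.\ $x$. Given closed subspaces $Y_1,Y_2$ of $W$, let
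$$V_j:=\{u\in V:u(z)\in Y_j\hbox{ for a.e.\ }z\in\partial\Omega\},\qquad j=1,2,$$
and define
\begin{align*}
a_0(u,v)&:=\int_\Omega\ip{D\nabla u}{\nabla v}_{W^n}\,dx+\omega\ip uv_H,&&u,v\in V,\\
a_j(u,v)&:=a_0(u,v)+\int_{\partial\Omega}\ip{\rho_ju}{v}_W\,d\sigma,&&u,v\in V_j.
\end{align*}
By the trace estimate we can fix $\omega\ge0$ so large that all three forms are coercive. The associated semigroups are denoted by $T_0,T_1,T_2$, so that $T_0$ is the Neumann semigroup. The shift by $\omega$ multiplies each of them by $e^{-\omega t}$, which affects neither positivity nor domination.

More generally, let $a$ be a continuous coercive form on a Hilbert space $U$ that is continuously and densely embedded in $H$. For $\lambda>0$ and $f\in H$, the resolvent $R_\lambda f$ is the unique element of $U$ with
\begin{equation}\label{res}
a(R_\lambda f,v)+\lambda\ip{R_\lambda f}v=\ip fv\qquad\hbox{for all }v\in U.
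\end{equation}
It is related to the semigroup $T$ of $a$ by
$$R_\lambda f=\int_0^\infty e^{-\lambda t}T(t)f\,dt,\qquad T(t)f=\lim_{k\to\infty}\Big(\frac ktR_{k/t}\Big)^kf.$$
Hence positivity and domination of semigroups are equivalent to the same properties of their resolvents for all $\lambda>0$. The (real) \emph{approximating forms} of $a$ are
$$a^\lambda(u,v):=\lambda\re\ip{u-\lambda R_\lambda u}v,\qquad u,v\in H.$$
The following is well known.

\begin{lemma}\label{approx}
For $u\in H$ the numbers $a^\lambda(u,u)$ are nonnegative, and they are bounded in $\lambda$ if and only if $u\in U$. If $u,v\in U$, then $a^\lambda(u,v)\to\re a(u,v)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $c$ and $M$ be the constants of coercivity and continuity of $a$, and put $u_\lambda:=\lambda R_\lambda u$. By~\eqref{res} we have $a^\lambda(u,v)=\re a(u_\lambda,v)$ for $v\in U$. Hence
$$a^\lambda(u,u)=a^\lambda(u,u_\lambda)+a^\lambda(u,u-u_\lambda)\ge c\|u_\lambda\|_U^2+\lambda\|u-u_\lambda\|_H^2.$$
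If the left-hand side is bounded, then $u_\lambda$ is bounded in $U$ and tends to $u$ in $H$. Thus $u\in U$ and $u_\lambda\to u$ weakly in $U$, which also gives the asserted limit. Conversely, if $u\in U$, then $c\|u_\lambda\|_U^2\le a^\lambda(u,u)\le M\|u_\lambda\|_U\|u\|_U$, so that $a^\lambda(u,u)\le M^2\|u\|_U^2/c$.
\end{proof}

\section{Domination results}\label{domination}

\subsection{Comparison of two systems}

We begin with the monotonicity argument announced in the Introduction.

\begin{lemma}\label{key}
Let $(a,U)$ and $(\tilde a,\tilde U)$ be forms as above, and assume that the semigroup of $a$ is dominated by that of $\tilde a$. Then the following hold for each $u\in U$.
\begin{enumerate}[(1)]
\item $|u|\in\tilde U$.
\item If $v\in U$ is aligned with $u$, then $\re\tilde a(|u|,|v|)\le\re a(u,v)$.
\item If $w\in\tilde U$ and $0\le w\le|u|$, then $w\sgn u\in U$.
\end{enumerate}
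\end{lemma}

\begin{proof}
Since $|R_\lambda f|\le\tilde R_\lambda|f|$, all aligned $f,g\in H$ satisfy
$$\delta(f,g):=a^\lambda(f,g)-\tilde a^\lambda(|f|,|g|)=\lambda^2\big(\ip{\tilde R_\lambda|f|}{|g|}-\re\ip{R_\lambda f}g\big)\ge0.$$
By Lemma~\ref{approx}, the inequality $\delta(u,u)\ge0$ gives (1), and then $\delta(u,v)\ge0$ gives (2).

For (3), put $f:=w\sgn u$ and $g:=(|u|-w)\sgn u$. These functions are aligned, and $u=f+g$, $|u|=|f|+|g|$, $|f|=w$. Therefore
$$\delta(u,u)=\delta(f,f)+\delta(f,g)+\delta(g,f)+\delta(g,g)\ge\delta(f,f),$$
that is,
\begin{equation}\label{exchange}
a^\lambda(f,f)+\tilde a^\lambda(|u|,|u|)\le a^\lambda(u,u)+\tilde a^\lambda(w,w).
\end{equation}
The right-hand side is bounded in $\lambda$, so $f\in U$ by Lemma~\ref{approx}.
\end{proof}

\begin{theo}\label{main}
Let the orthogonal projection $P$ of $W$ onto $Y_2$ be positive. Assume that at least one of the following holds:
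\begin{enumerate}
\item[\rm(A)] $Y_1\subset Y_2$, and $\rho_2(z)$ is positive for a.e.\ $z\in\partial\Omega$;
\item[\rm(B)] the Neumann semigroup $T_0$ is positive.
\end{enumerate}
Then $T_1$ is dominated by $T_2$ if and only if
\begin{enumerate}
\item[\rm(i)] $T_2$ is positive,
\item[\rm(ii)] $Y_1$ is an ideal of $Y_2$, and
\item[\rm(iii)] for a.e.\ $z\in\partial\Omega$ and all aligned $\xi,\eta\in Y_1$,
$$\re\ip{\rho_1(z)\xi}\eta\ge\re\ip{\rho_2(z)|\xi|}{|\eta|}.$$
\end{enumerate}
\end{theo}

The hypotheses of~\cite[Thm.~6.2]{CM09} are those of case (A) together with positivity of $\rho_1$, which we do not need.

\begin{proof}
For $\eta\in Y_2$ we have $|\eta|=|P\eta|\le P|\eta|$, and equality holds because $P$ is a contraction. Also $P\overline\eta=\overline\eta$. So $Y_2$ is a sublattice: along with $\eta$ it contains $|\eta|$, $(\re\eta)^\pm$ and $(\im\eta)^\pm$.

\smallskip
\emph{Necessity.} Condition (i) is obvious. For the other two we apply Lemma~\ref{key} to $a_1$, $a_2$ and $u=\psi\xi$, where $\xi\in Y_1$ and $0\le\psi\in C_c^\infty(\mathbb R^n)$.

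Let $\eta\in Y_2$ with $0\le\eta\le|\xi|$, and choose $\psi$ equal to $1$ near some boundary point. Parts (1) and (3) of the lemma give $\psi|\xi|\in V_2$ and $\psi\eta\sgn\xi\in V_1$. Hence $|\xi|\in Y_2$ and $\eta\sgn\xi\in Y_1$. A general $\eta\in Y_2$ with $|\eta|\le|\xi|$ is a linear combination of $(\re\eta)^\pm$ and $(\im\eta)^\pm$, so (ii) follows.

Now let $\eta\in Y_1$ be aligned with $\xi$. Let $0\le\varphi\in C_c^\infty(\mathbb R^n)$, choose $\psi$ equal to $1$ near the support of $\varphi$, and apply part (2) with $v=\varphi\eta$. The terms containing $D$ vanish, because $\nabla\psi=0$ on the support of $\varphi$. The terms containing $\omega$ cancel. What remains is
$$\int_{\partial\Omega}\varphi\,\re\big(\ip{\rho_1\xi}\eta-\ip{\rho_2|\xi|}{|\eta|}\big)\,d\sigma\ge0.$$
As $\varphi$ is arbitrary, the inequality in (iii) holds a.e.\ for each aligned pair. These pairs form a separable set, on which both sides are continuous. Thus one null set serves for all of them.

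\smallskip
\emph{Sufficiency.} Fix $\lambda>0$ and $f\in H$, and let $R_1,R_2$ be the resolvents of $a_1,a_2$ at $\lambda$. Put
$$u:=R_1f,\qquad v:=R_2|f|,\qquad h:=|u|-v,\qquad g:=h^+\sgn u.$$
We have to show that $h^+=0$.

By (i) we have $v\ge0$, hence $0\le h^+\le|u|$. So $g$ is aligned with $u$ and $|g|=h^+$. The map $(s,t)\mapsto(|s|-|t|)^+\sgn s$ is Lipschitz on $\mathbb C^2$. Thus $g$, like $|u|$ and $h^\pm$, is a Lipschitz function of $(u,v)$. By Lemma~\ref{lip} these functions lie in $V$, and the above pointwise relations also hold for their traces. Now (ii) and the sublattice property give, in turn, $|u|\in V_2$, $h^\pm\in V_2$ and $g\in V_1$.

We claim that
\begin{equation}\label{kato}
\re a_2(|u|,|g|)\le\re a_1(u,g).
\end{equation}
In case (A) we have $u,g\in V_2$. As $T_2$ dominates itself, Lemma~\ref{key}.(2) gives $\re a_2(|u|,|g|)\le\re a_2(u,g)$. Moreover $\re a_2(u,g)\le\re a_1(u,g)$, because positivity of $\rho_2$ and (iii) yield
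$$\re\ip{\rho_2u}g_W\le\ip{\rho_2|u|}{|g|}_W\le\re\ip{\rho_1u}g_W\qquad\hbox{a.e.\ on }\partial\Omega.$$
In case (B), $T_0$ dominates itself, so $\re a_0(|u|,|g|)\le\re a_0(u,g)$. Adding the integral of (iii) over $\partial\Omega$ gives~\eqref{kato} again.

From~\eqref{kato} and the two resolvent equations we obtain
$$\re a_2(|u|,h^+)+\lambda\ip{|u|}{h^+}\le\re\ip fg\le\ip{|f|}{h^+}=\re a_2(v,h^+)+\lambda\ip v{h^+}.$$
Since $|u|-v=h^+-h^-$, this says that
$$\re a_2(h^+,h^+)+\lambda\|h^+\|_H^2\le\re a_2(h^-,h^+).$$
Finally, $-h^-$ and $h^+$ are aligned, since their product vanishes. As $T_2$ dominates itself, Lemma~\ref{key}.(2) gives $\re a_2(h^-,h^+)\le-\re a_2(h^-,h^+)$. So the right-hand side above is at most $0$, and $h^+=0$.
\end{proof}

The rest of this subsection relates Theorem~\ref{main} to the formulation in~\cite{CM09}.

\begin{cor}\label{orig}
Let $Y_1\subset Y_2$. Let $P$, $T_2$ and, for a.e.\ $z$, the operators $\rho_1(z),\rho_2(z)$ be positive. Then $T_1$ is dominated by $T_2$ if and only if $Y_1$ is an ideal of $Y_2$ and, for a.e.\ $z\in\partial\Omega$,
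\begin{enumerate}
\item[\rm(a)] $\rho_1(z)\ge\rho_2(z)$ on $Y_1$, i.e., $\ip{\rho_1(z)\xi}\eta\ge\ip{\rho_2(z)\xi}\eta$ for all nonnegative $\xi,\eta\in Y_1$;
\item[\rm(b)] $\rho_1(z)$ is local on $Y_1$, i.e., $\ip{\rho_1(z)\xi}\eta=0$ for all nonnegative $\xi,\eta\in Y_1$ with $\xi\eta=0$.
\end{enumerate}
Condition {\rm(b)} is automatic if $\rho_1(z)$ is a multiplication operator.
\end{cor}

\begin{proof}
We assume (ii) and show that (iii) is equivalent to (a) and (b). For nonnegative $\xi,\eta$, condition (iii) is (a). If in addition $\xi\eta=0$, then (iii) for the pair $-\xi,\eta$ gives $0\le\ip{\rho_1(z)\xi}\eta\le-\ip{\rho_2(z)\xi}\eta\le0$, which is (b).

For the converse, note that $Y_1$ is a closed sublattice. Indeed, if $\xi\in Y_1$, then $\overline\xi\in Y_2$, so $|\xi|=\overline\xi\sgn\xi\in Y_1$ and $\overline\xi=\overline\xi\sgn|\xi|\in Y_1$. We may thus identify the Hilbert lattice $Y_1$ with a space $L^2(X')$. Let $Q$ be the compression of $\rho_1(z)$ to $Y_1$. By (b), $\mathbf 1_{X'\setminus E}Q\mathbf 1_E=0$ for all measurable $E\subset X'$. So $Q$ commutes with multiplication by indicator functions, and hence by all bounded measurable functions. Aligned vectors can be written as $\xi=s|\xi|$, $\eta=s|\eta|$ with $|s|=1$. Therefore $\ip{Q\xi}\eta=\ip{Q|\xi|}{|\eta|}$, and (a) implies (iii).
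\end{proof}

\begin{rem}\label{pos}
Let the entries $D_{hk}(x)$ of $D(x)$ and the operators $\rho_2(z)$ be multiplications by real functions, and let $P$ be positive. Then (i) holds, by the usual argument. For $f\ge0$ the function $u=R_2f$ is real by uniqueness in~\eqref{res}, and $u^\pm\in V_2$. Since $\nabla u^\pm=\pm\mathbf 1_{\{\pm u>0\}}\nabla u$, we have $a_2(u^+,u^-)=0$. Testing with $u^-$ gives $-a_2(u^-,u^-)-\lambda\|u^-\|_H^2=\ip f{u^-}\ge0$, so $u^-=0$.

The case $Y_2=W$, $\rho_2=0$ shows that (B) holds as well. Arendt, ter Elst and Sauter~\cite{AES25} have shown that, conversely, positivity of $T_0$ essentially forces the equations to decouple. We do not use their result.
\end{rem}

\begin{exa}\label{counter}
Let $\Omega=(0,1)$. The hypotheses of~\cite[Thm.~6.2]{CM09} hold in each of the following cases, and $Y_1$ is an ideal of $Y_2$.
\begin{enumerate}[(1)]
\item \emph{Condition {\rm(i)} cannot be omitted.} Let $W=Y_1=Y_2=\mathbb C^2$, $\rho_1=\rho_2=0$ and $D=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The solution with the nonnegative initial value $(1+\cos\pi x,0)$ has second component $\frac12(e^{-3\pi^2t}-e^{-\pi^2t})\cos\pi x$, which changes sign. So $T_1=T_2$ does not dominate itself.
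\item \emph{The inequality $\rho_1\ge\rho_2$ is not sufficient, even if $T_2$ is positive.} Let $W=Y_1=Y_2=\mathbb C^2$, $D=\mathrm{Id}$, $\rho_2=0$ and $\rho_1=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Then (iii) fails for $\xi=(1,0)$ and $\eta=(0,-1)$, so there is no domination.
\item \emph{The inequality $\rho_1\ge\rho_2$ on all of $W$ is not necessary.} Let $W=Y_2=\mathbb C$, $Y_1=\{0\}$, $D=1$, $\rho_1=0$ and $\rho_2=1$. Then (i)--(iii) hold, and the Dirichlet semigroup $T_1$ is dominated by the Robin semigroup $T_2$.
\end{enumerate}
These examples remain valid if positivity of $\rho_j$ and of $\rho_1-\rho_2$ is read as positive semidefiniteness.
\end{exa}

\begin{exa}
Let $W=\mathbb C^2$, $D=\mathrm{Id}$ and $\rho_1=\rho_2=0$. The span $Y_1$ of $(1,-1)$ is an ideal of the span $Y_2$ of $(1,1)$. By Remark~\ref{pos} and case (B), the anti-Kirchhoff semigroup is dominated by the Kirchhoff semigroup. This pair is discussed in~\cite[Exa.~6.3]{CM09}, although it does not satisfy $Y_1\subset Y_2$.
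\end{exa}

\subsection{Comparison with a scalar equation}

The second domination result in~\cite{CM09}, Theorem~6.6 there, is deduced from the criterion of~\cite{MVV05}. It also follows from the classical argument that extends a positive operator to vector-valued functions.

Let $Y_1=W\ne\{0\}$, $D_{hk}=d_{hk}\mathrm{Id}$ and $\rho_1=r\,\mathrm{Id}$ with scalar functions $d_{hk}$ and $r$. Let $S$ be the semigroup on $L^2(\Omega)$ defined by the same coefficients for $W=\mathbb C$. Here too, positivity of the dominating semigroup has to be made explicit. By Remark~\ref{pos} it holds if $d_{hk}$ and $r$ are real.

\begin{prop}
One has $\|T_1(t)f\|_W\le S(t)\|f\|_W$ a.e.\ in $\Omega$, for all $f\in H$ and $t\ge0$, if and only if $S$ is positive.
\end{prop}

\begin{proof}
Necessity is clear. Conversely, let $\xi\in W$ be a unit vector. Testing~\eqref{res} with $\varphi\xi$, $\varphi\in H^1(\Omega)$, shows that the map $f\mapsto\ip f\xi_W$ intertwines the resolvents of $T_1$ and $S$. Hence it intertwines the semigroups, and
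$$\re\ip{T_1(t)f}\xi_W=S(t)\re\ip f\xi_W\le S(t)\|f\|_W.$$
Now take the supremum over a countable dense set of unit vectors.
\end{proof}

\section{Appendix: Lipschitz maps and traces}

For completeness we prove the standard fact on Sobolev functions that was used above.

\begin{lemma}\label{lip}
Let $G:\mathbb C^2\to\mathbb C$ be Lipschitz with $G(0,0)=0$, and let $u,v\in V$. Then $G(u,v)\in V$, and its trace is $G(u_{|\partial\Omega},v_{|\partial\Omega})$.
\end{lemma}

\begin{proof}
Finite sums of functions $\varphi\xi$, with $\varphi\in C_c^\infty(\mathbb R^n)$ and $\xi\in W$, are dense in $V$. Choose such sums with $u_k\to u$ and $v_k\to v$ in $V$. Each $g_k:=G(u_k,v_k)$ is a compactly supported Lipschitz function with values in $W$. So it lies in $V$, and its trace is its restriction to $\partial\Omega$. If $L$ is the Lipschitz constant of $G$, then comparing difference quotients gives
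$$\|\partial_ig_k\|_W\le L(\|\partial_iu_k\|_W+\|\partial_iv_k\|_W)\qquad\hbox{a.e.\ in }\Omega.$$
Thus $(g_k)$ is bounded in $V$. It converges to $G(u,v)$ in $H$, hence weakly in $V$. The traces of the $g_k$ converge to $G(u_{|\partial\Omega},v_{|\partial\Omega})$ in $L^2(\partial\Omega;W)$, and the claim follows from the weak continuity of the trace operator.
\end{proof}

\end{document}
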